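\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\od}{\operatorname{od}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\bg}{\mathbf g}
\newcommand{\eul}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\title{Mixed tubings and Dyson--Schwinger equations\\ in arbitrary renormalization schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

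\begin{document}
\maketitle

\begin{abstract}
We extend the tubing expansion of Dyson--Schwinger equations to systems with several kinematic scales, in dimensional regularization and in any renormalization scheme. The terms are indexed by mixed tubings of rooted trees, and each of them is finite. In minimal subtraction we sum the expansion: for every system with an invariant charge, linear or not, the anomalous dimensions are given by two implicit equations and one quadrature. For finitely many analytic kernels they are therefore convergent series. Without an invariant charge they can diverge factorially.
\end{abstract}

\section{Introduction}

The perturbative solution of a Dyson--Schwinger equation (DSE) is a sum over Feynman graphs, each contributing a complicated renormalized integral. It is desirable to replace this by a sum whose terms can be read off from a combinatorial object. Marie and Yeats \cite{MY} and Hihn and Yeats \cite{HY} did so with chord diagrams. Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats \cite{tub} then used binary tubings of rooted trees to solve
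\begin{equation}\label{eq:old}
G(x,L)=1+\sum_{k\ge1}x^kG(x,\partial_\rho)^{1+sk}(e^{L\rho}-1)F_k(\rho)\Big|_{\rho=0}
\end{equation}
for all $s$, as well as systems of this type. Olson-Harris and Yeats \cite{OHY} extended the method to several insertion places.

These results share three restrictions. The Green functions depend on a single scale; the multi-scale case is named in \cite{OHY} as the main one outstanding. The regulator $\eps$ of dimensional regularization is zero. Finally, the renormalization scheme is kinematic. In minimal subtraction (MS), Balduf \cite{Bal25} has solved linear equations with one kernel. For non-linear equations we know only of order-by-order computations \cite{Bal21}.

In the present paper we remove all three restrictions. The most general system that we solve is
\begin{equation}\label{eq:dse}
G_i=1+\sum_{i(p)=i}x^{w_p}(1-\R)\,\I_p\big((G^{\mu_e})_{e\in E_p}\big),\qquad i\in I.
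\end{equation}
Here $\I_p$ is the regularized integral of a kernel $p$ with insertion places $E_p$, the $G_i$ may depend on angles as well as on $L$, and $\R$ is any scheme. The solution, Theorem~\ref{thm:main}, is a sum over \emph{mixed tubings}, in which an edge may be kept instead of being cut. The Taylor coefficients of the Mellin transforms are replaced by divided differences.

We then evaluate this sum for the MS anomalous dimension. For the simplest non-linear equation, that is, \eqref{eq:old} with only $k=1$ and with regularized Mellin transform $F(\rho;\eps)$, the answer is the first order differential equation
\begin{equation}\label{eq:intro}
(1+s)\,F\big((1+s)\gamma+sx\gamma';\,s\gamma\big)=F\big((1+s)\gamma;\,s\gamma\big).
\end{equation}
There is a closed formula for every system with an invariant charge, and it implies convergence (Theorem~\ref{thm:ms}). The kinematic anomalous dimension of the same equation can diverge factorially \cite{BK,BDY}.

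The idea of recovering MS functions from critical exponents in non-integer dimension comes from the large $N$ literature \cite{VPK,Gra,ABD}. So does the expectation that these functions are free of renormalons: see \cite{PP} for the leading order in $1/N$ and \cite{DDRS} for numerical evidence beyond it. We prove such statements to all orders for \eqref{eq:dse}, and we show that the invariant charge is essential.

Section~\ref{sec:def} contains the definitions and main statements, and Section~\ref{sec:special} treats special cases, including the theorem of \cite{tub}. We prove the tubing expansion in Section~\ref{sec:rules} and sum it in Section~\ref{sec:ms}. Section~\ref{sec:concl} lists the results and some open questions.

\section{Definitions and notation}\label{sec:def}

\subsection{Dyson--Schwinger equations and Mellin transforms}

Let $K$ be a field of characteristic zero. As in \cite{BrK}, the kinematics is described by a logarithmic scale $L$ and by scale-free angles. The functions of the angles form a commutative $K$-algebra $A\supseteq K$, and evaluation at the renormalization point is a linear map $\ev\colon A\to K$ with $\ev(1)=1$. We write $u^\circ=u-\ev u$. The single-scale case is $A=K$. Linear and multilinear maps on $A$ are extended to polynomials and series in the usual way.

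Let $I$ be a finite set of \emph{types} and $P$ a set of \emph{kernels}. A kernel $p$ has a type $i(p)$, a loop order $w_p\ge1$ and a finite set $E_p$ of insertion places. There are finitely many kernels of each loop order. Each $e\in E_p$ has an exponent vector $\mu_e\in K^I$, and $G^{\mu_e}=\prod_jG_j^{\mu_{e,j}}$. Unit vectors are written $1_i$ or $1_e$.

\begin{definition}\label{def:mellin}
Let $\rho=(\rho_e)_{e\in E_p}$ and $\lambda_p=\sum_e\rho_e-w_p\eps$. A \emph{Mellin transform} for $p$ is an expression
\[
F_p(\rho;\eps)=\frac{r_p(\rho;\eps)}{\lambda_p}+a_p(\rho;\eps),
\]
where $r_p$ and $a_p$ are formal power series whose coefficients are multilinear maps $A^{E_p}\to K$ and $A^{E_p}\to\ker\ev$ respectively.
\end{definition}

This expresses that the kernel has a simple overall divergence which does not depend on the external angles. We regard the $F_p$ as given. For $A=K$, one insertion place and $\eps=0$, they are the Laurent series in \eqref{eq:old}.

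Put $X=e^{-\eps L}$ and $V=A((\eps))[X]$. On $V$ we have $\partial_L=-\eps X\partial_X$, and $L=0$ means $X=1$. An element of $V$ is \emph{finite} if its expansion in $\eps$ lies in $A[L][[\eps]]$. The \emph{integral} of $p$ is the $K((\eps))$-multilinear map $\I_p\colon V^{E_p}\to V$ with
\begin{equation}\label{eq:int}
\I_p\big((u_ee^{Lz_e})_e\big)=\big(e^{L\lambda_p}F_p\big)\big|_{\rho=z}\big((u_e)_e\big)
\qquad\text{for }u_e\in A((\eps)),\ z_e\in-\eps\mathbb Z_{\ge0}.
\end{equation}
Note that $\lambda_p\neq0$ at these points.

\begin{definition}
A \emph{scheme} is a $K$-linear map $\R\colon A((\eps))\to K((\eps))$ such that $u-\R u\in A[[\eps]]$ for all $u\in K((\eps))+A[[\eps]]$. On $V$, it is applied to the value at $L=0$. The \emph{kinematic scheme} is $\R=\ev$. In \emph{minimal subtraction}, $\R u$ is the pole part of $\ev u$.
\end{definition}

With these definitions, \eqref{eq:dse} has a unique solution with $G_i\in1+xV[[x]]$. The system has an \emph{invariant charge} $s\in K^I$ if
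\begin{equation}\label{eq:charge}
\sum_{e\in E_p}\mu_e=1_{i(p)}+w_ps\qquad\text{for all }p.
\end{equation}
This is the case for \eqref{eq:old} and for the systems of \cite{tub}. We call the system \emph{analytic} if $K=\mathbb C$, $P$ is finite, $A$ is a Banach algebra, $\ev$ is continuous, and all $r_p,a_p$ converge near the origin as series of bounded multilinear maps. For $A=\mathbb C$ the last condition just says that $\lambda_pF_p$ is holomorphic at the origin.

\begin{example}\label{ex:twoscale}
Consider the two-scale kernel
\[
g\longmapsto\int_0^\infty k^{-\eps}\,\frac{g(k+q_1,k+q_2)}{k+q_2}\,dk .
\]
Take $L=\log q_1$ and $\theta=q_2/q_1\in[1,2]$. Let $A$ be the Lipschitz functions of $\theta$, with $\ev u=u(\theta_0)$. Writing $\tilde u=u/\theta$ and $B$ for the beta function, we find
\[
F(\rho;\eps)(u)=u(1)B(1-\eps,\eps-\rho)+\int_0^\infty k^{-\eps}(1+k)^{\rho-1}\Big(\tilde u\big(1+\tfrac{\theta-1}{1+k}\big)-\tilde u(1)\Big)dk .
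\]
The first term has a simple pole at $\rho=\eps$ with values in $\mathbb C$. The bracket has Lipschitz norm $O(\|u\|/(1+k))$, so the second term is holomorphic near the origin as a bounded operator on $A$. Hence the system with this one kernel is analytic.
\end{example}

\subsection{Rooted trees and mixed tubings}

A \emph{tree} consists of a root, decorated by a kernel $p$, and a forest $f_e$ for each $e\in E_p$. Its type is $i(p)$. A \emph{forest} consists of a finite ordered list of trees of type $j$ for each $j\in I$. The weight $w(f)$ is the sum of the loop orders of the vertices. A \emph{rooted subtree} of a forest is a vertex together with all its descendants; removing it leaves a forest. If $\od_{e,j}(v)$ is the number of children of $v$ of type $j$ in the place $e$, put
\[
\xi(t)=\prod_{v\in t}\ \prod_{e\in E_{p(v)}}\ \prod_{j\in I}\binom{\mu_{e,j}}{\od_{e,j}(v)} .
\]

\begin{definition}\label{def:mixed}
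A \emph{mixed tubing} $\tau$ of a tree $t$ with root $p$ is defined recursively by the following choices for each $e\in E_p$.
\begin{enumerate}
\item A chain of forests $f_{e,0}\subset f_{e,1}\subset\dots\subset f_{e,b_e}=f_e$ with $b_e\ge0$, in which $f_{e,k}\setminus f_{e,k-1}$ is a rooted subtree of $f_{e,k}$. These differences are the tubes \emph{cut} at $e$. The components of $f_{e,0}$ are the tubes \emph{kept} at $e$.
\item A mixed tubing of each of these tubes.
\end{enumerate}
The set of mixed tubings of $t$ is $\Mix(t)$.
\end{definition}

Every non-root vertex is the root of exactly one cut or kept tube at some stage, and we call the edge above it cut or kept accordingly. If $b_e\ge1$, let $\tau'_e$ be the mixed tubing of the outermost cut tube $f_{e,b_e}\setminus f_{e,b_e-1}$, and let $\tau''_e$ be the mixed tubing of the tree that remains when this tube is deleted.

Recall the divided difference $\Phi[z_0,\dots,z_b]=\sum_k\Phi(z_k)/\prod_{l\ne k}(z_k-z_l)$. It satisfies
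\begin{equation}\label{eq:leibniz}
(\rho\Phi)[z_0,\dots,z_b]=z_b\,\Phi[z_0,\dots,z_b]+\Phi[z_0,\dots,z_{b-1}],
\end{equation}
where the last term is absent for $b=0$. For a function $\Phi$ of $(\rho_e)_e$, let $\Phi[\tau]$ be its divided difference in every variable $\rho_e$, at the distinct points
\[
z_{e,k}=-\eps\,w(f_{e,k}),\qquad 0\le k\le b_e .
\]
The divided difference of $\rho^n$ is the complete homogeneous symmetric polynomial of degree $n-b$ in the points. Consequently, \emph{if $\Phi$ is a power series in $\rho$ and $\eps$, then $\Phi[\tau]$ has no pole in $\eps$}, and its value at $\eps=0$ is the coefficient of $\prod_e\rho_e^{b_e}$ in $\Phi(\rho;0)$.

\begin{definition}\label{def:weights}
The \emph{cut value} $\sigma(\tau)\in K((\eps))$ and the \emph{kept value} $\eta(\tau)\in A((\eps))$ of $\tau\in\Mix(t)$ are defined from the leaves upwards. For $\Phi$ with values in multilinear maps, write
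\[
\Phi\langle\tau\rangle=\Big(\prod_{\tau'\text{ cut}}\sigma(\tau')\Big)\;\Phi[\tau]\Big(\Big(\prod_{\tau'\text{ kept at }e}\eta(\tau')\Big)_{e\in E_p}\Big),
\]
where the products run over the tubes cut or kept at the root $p$. With $M(\tau)=F_p\langle\tau\rangle$, set
\begin{align}
\eta(\tau)&=M(\tau)-\R M(\tau),\notag\\
\sigma(\tau)&=-\eps w(t)\,\R M(\tau)+\sum_{e:\,b_e\ge1}\sigma(\tau'_e)\,\R M(\tau''_e),\label{eq:sigma}\\
\phi_L(\tau)&=\big(e^{L\lambda_p}F_p\big)\langle\tau\rangle-\R M(\tau).\notag
\end{align}
\end{definition}

We can now state the expansion. Below, $\Res$ is the coefficient of $\eps^{-1}$.

\begin{theorem}\label{thm:main}
Let $\R$ be any scheme.
\begin{enumerate}
\item For every $\tau\in\Mix(t)$, the quantities $\sigma(\tau)$, $\eta(\tau)$ and $\phi_L(\tau)$ are finite. In the two standard schemes they simplify:
\begin{align*}
&\text{kinematic:}&\sigma(\tau)&=r_p\langle\tau\rangle,&\eta(\tau)&=a_p\langle\tau\rangle;\\
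&\text{MS:}&\sigma(\tau)&=-w(t)\Res F_p\langle\tau\rangle\in K,&\eta(\tau)&=\text{regular part of }F_p\langle\tau\rangle .
\end{align*}
\item The solution of \eqref{eq:dse} is
\[
G_i=1+\sum_{t\text{ of type }i}\xi(t)\,x^{w(t)}\sum_{\tau\in\Mix(t)}\phi_L(\tau).
\]
\item Define the anomalous dimensions by
\[
\gamma_i=\sum_{t\text{ of type }i}\xi(t)\,x^{w(t)}\sum_{\tau\in\Mix(t)}\sigma(\tau).
\]
If there is an invariant charge $s$, then the renormalization group equation holds:
\begin{equation}\label{eq:rg}
\partial_LG_i=\gamma_iG_i+(s\cdot\gamma-\eps)\,x\partial_xG_i .
\end{equation}
\end{enumerate}
\end{theorem}

In MS, with or without an invariant charge, $\gamma_i$ is $x\partial_x$ of the residue of the counterterm in \eqref{eq:dse}, which is the usual definition. Our second theorem concerns this series. Its first two points follow from the closed formula of Theorem~\ref{thm:closed}.

\begin{theorem}\label{thm:ms}
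Let $\R$ be minimal subtraction.
\begin{enumerate}
\item For every analytic system with an invariant charge, each $\gamma_i(x)$ has a positive radius of convergence.
\item Suppose that $A=K$ and that there is one type and one kernel, of loop order $w$, with $\sum_e\mu_e=1+ws$. Put $\rho_*=(\mu_e\gamma)_e$ and $\omega=sx\gamma'$. Then
\begin{equation}\label{eq:ode}
(\gamma+\omega)\,r(\rho_*;s\gamma)=\gamma\sum_e\mu_e\,r(\rho_*+\omega1_e;s\gamma).
\end{equation}
If $s\neq0$ and $c_0=r(0;0)\ne0$, this equation and $\gamma=c_0x^w+O(x^{w+1})$ determine $\gamma$.
\item There is an analytic single-scale system without an invariant charge in which an anomalous dimension diverges factorially.
\end{enumerate}
\end{theorem}

For $w=1$ and one insertion place, \eqref{eq:ode} is \eqref{eq:intro} with the denominators cleared.

\begin{example}
Take $A=K$ and a single one-loop kernel with one insertion place of exponent $1+s$. As a function of $\lambda=\rho-\eps$, let
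\[
F=\lambda^{-1}+c_1+c_2\lambda+c'\eps+(\text{terms of degree}\ge2).
\]
In MS, the single vertex has $\sigma=1$ and $\eta=c_1-(c_2-c')\eps+O(\eps^2)$. A root with two leaves has five mixed tubings:
\begin{itemize}
\item two cut both edges, and have $\sigma=-3\Res F[-\eps,-2\eps,-3\eps]=0$;
\item two cut one edge, and have $\sigma=-3\Res\big(F[-2\eps,-3\eps]\,\eta\big)=(c'-c_2)/2$;
\item one keeps both edges, and has $\sigma=-3\Res\big(F(-3\eps)\,\eta^2\big)=c_1^2$.
\end{itemize}
The ladders on two and three vertices have totals $c_1$ and $c_1^2+c_2$. Thus
\[
\gamma=x+(1+s)c_1x^2+\Big((1+s)^2(c_1^2+c_2)+\tbinom{1+s}{2}(c_1^2-c_2+c')\Big)x^3+\cdots,
\]
in agreement with \eqref{eq:ode}.
\end{example}

\section{Special cases of tubings}\label{sec:special}

\subsection{Binary tubings}

In a \emph{binary tubing} \cite{tub}, the tree is split into two tubes along an edge, and this is repeated until only single vertices remain. If each kernel has one insertion place, binary tubings are exactly the mixed tubings with no kept edge. Indeed, the tubes containing the root are the root joined to the forests $f_{e,0}=\emptyset,f_{e,1},\dots,f_e$.

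\begin{proposition}\label{prop:binary}
Let $A=K$, let each kernel have one insertion place, and use the kinematic scheme. Write $F_p=C_p(\lambda_p;\eps)/\lambda_p$. For a binary tubing $\tau$ and a vertex $v$, let $\mathbf z_v$ be the list of the points $-\eps w(T)$, where $T$ runs over the tubes with root $v$. Then only binary tubings contribute in Theorem~\ref{thm:main}, and with divided differences taken in $\lambda$,
\[
\sigma(\tau)=\prod_{v}C_{p(v)}[\mathbf z_v],\qquad
\phi_L(\tau)=\Big(\frac{e^{L\lambda}-1}{\lambda}\,C_{p(\mathrm{root})}\Big)[\mathbf z_{\mathrm{root}}]\prod_{v\ne\mathrm{root}}C_{p(v)}[\mathbf z_v].
\]
\end{proposition}

\begin{proof}
Since $\ker\ev=0$, we have $a_p=0$, so all kept values vanish. The change of variable $\lambda=\rho-w_p\eps$ turns the points $z_{e,k}$ into $\mathbf z_v$. The formulas now follow from Theorem~\ref{thm:main}(1) by induction on the tree.
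\end{proof}

Let $C_p(\lambda;0)=\sum_nc_{n,p}\lambda^n$, and let $b$ be the number of tubes with root $v$. At $\eps=0$ the factor of $v$ becomes $c_{b-1,p}$, and the root factor of $\phi_L$ becomes $\sum_{k=1}^bc_{b-k,p}L^k/k!$. This is the main theorem of \cite{tub} in its form for plane trees. With several insertion places, a mixed tubing with no kept edge is a binary tubing up to shuffling, at each vertex, the cuts in different places. This gives an expansion for the equations of \cite{OHY}.

\subsection{Ladders and corollas}

Suppose there is one insertion place. A mixed tubing of a ladder consists of the root, at most one kept ladder, and a sequence of cut ladders. The generating function therefore satisfies $T=x(1+T)/(1-T)$, so the counts are the large Schr\"oder numbers $1,2,6,22,\dots$. A corolla with $n$ leaves has $\sum_{k=0}^nn!/(n-k)!$ mixed tubings, since one chooses an ordered list of leaves to cut.

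The ladder on two vertices already shows the role of kept edges in the multi-scale case. In the kinematic scheme at $\eps=0$, write $r=\sum_nr^{(n)}\rho^n$ and $a=\sum_na^{(n)}\rho^n$. The cut tubing has $\sigma=r^{(1)}(1)\,r^{(0)}(1)$ and the kept one has $\sigma=r^{(0)}(a^{(0)}(1))$. In Example~\ref{ex:twoscale},
\[
r^{(0)}(u)=-u(1),\qquad r^{(1)}(1)=-\log\theta_0,\qquad a^{(0)}(1)=\log(\theta_0/\theta).
\]
The two contributions are $\log\theta_0$ and $-\log\theta_0$. Only their sum is independent of the renormalization point.

\section{Tubing Feynman rules}\label{sec:rules}

\subsection{Algebraic results}

For a tree $t$ with root $p$ and forests $f_e$, define the counterterm $\zeta(t)\in K((\eps))$ and the renormalized value $\phi(t)\in V$ by
\[
\zeta(t)=-\R\,\I_p\big((\phi(f_e))_e\big),\qquad \phi(t)=\I_p\big((\phi(f_e))_e\big)+\zeta(t).
\]
The map $\phi$ is multiplicative on forests, with $\phi(\emptyset)=1$. Expanding $G_j^{\mu}=\sum_n\binom{\mu}{n}(G_j-1)^n$ in \eqref{eq:dse} gives
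\begin{equation}\label{eq:treesum}
G_i=1+\sum_{t\text{ of type }i}\xi(t)\,x^{w(t)}\phi(t).
\end{equation}
Define scalars $\sigma(t)\in K((\eps))$ recursively by
\begin{equation}\label{eq:sigmat}
\sigma(t)=\eps w(t)\zeta(t)-\sum_{t'\subsetneq t}\sigma(t')\zeta(t\setminus t').
\end{equation}
Here and below $t'$ runs over rooted subtrees. This is the standard relation between counterterms and the renormalization group, compare \cite{CK}.

\begin{lemma}\label{lem:rg}
For every forest $f$,
\[
\big(\partial_L+\eps w(f)\big)\phi(f)=\sum_{t'\subseteq f}\sigma(t')\,\phi(f\setminus t').
\]
\end{lemma}

\begin{proof}
We use induction on the number of vertices. By the product rule it suffices to treat a tree $t$. From \eqref{eq:int},
\[
(\partial_L+\eps w_p)\,\I_p\big((g_e)_e\big)=\sum_e\I_p(\dots,\partial_Lg_e,\dots).
\]
Take $g_e=\phi(f_e)$ and apply the induction hypothesis to each $f_e$. The rooted subtrees of the $f_e$ are the proper rooted subtrees of $t$, so
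\[
\big(\partial_L+\eps w(t)\big)\big(\phi(t)-\zeta(t)\big)=\sum_{t'\subsetneq t}\sigma(t')\big(\phi(t\setminus t')-\zeta(t\setminus t')\big).
\]
By \eqref{eq:sigmat}, the terms with $\zeta$ combine to the missing summand $\sigma(t)\phi(\emptyset)$.
\end{proof}

\begin{lemma}\label{lem:newton}
For every forest $f$,
\[
\phi(f)=\sum_{f_0\subset\dots\subset f_b=f}\Big(\prod_{k=1}^b\sigma(f_k\setminus f_{k-1})\Big)\,\phi(f_0)\big|_{L=0}\;e^{L\rho}[z_0,\dots,z_b],
\]
where the chains are as in Definition~\ref{def:mixed} and $z_k=-\eps w(f_k)$.
\end{lemma}

\begin{proof}
Call the right side $\psi(f)$. At $L=0$ only the chain with $b=0$ contributes, so $\psi(f)$ and $\phi(f)$ agree there. By \eqref{eq:leibniz},
\[
(\partial_L-z_b)\,e^{L\rho}[z_0,\dots,z_b]=e^{L\rho}[z_0,\dots,z_{b-1}],
\]
so $\psi$ satisfies the equation of Lemma~\ref{lem:rg}. By induction on the number of vertices, $\partial_L+\eps w(f)$ annihilates $\phi(f)-\psi(f)$. This difference is thus a constant multiple of $X^{w(f)}$, and it vanishes at $X=1$.
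\end{proof}

\begin{lemma}\label{lem:sum}
Summing $\phi_L(\tau)$, $\eta(\tau)$ and $\sigma(\tau)$ over $\tau\in\Mix(t)$ gives $\phi(t)$, $\phi(t)|_{L=0}$ and $\sigma(t)$ respectively.
\end{lemma}

\begin{proof}
We use induction on the size of $t$. Insert Lemma~\ref{lem:newton} into each argument of $\I_p$. A divided difference is a $K((\eps))$-linear combination of values, so by \eqref{eq:int} each choice of chains produces the corresponding divided difference of $e^{L\lambda_p}F_p$. Now expand the factors $\sigma(f_{e,k}\setminus f_{e,k-1})$, and the values at $L=0$ of the components of $f_{e,0}$, by the induction hypothesis. This gives
\[
\I_p\big((\phi(f_e))_e\big)=\sum_{\tau\in\Mix(t)}\big(e^{L\lambda_p}F_p\big)\langle\tau\rangle,
\qquad\text{hence}\qquad \zeta(t)=-\sum_{\tau\in\Mix(t)}\R M(\tau).
\]
The first two claims follow.

For the third, the map $(\tau,e)\mapsto(t',\tau'_e,\tau''_e)$ is a bijection from the pairs with $b_e\ge1$ to the triples consisting of a proper rooted subtree $t'$, a mixed tubing of $t'$, and a mixed tubing of $t\setminus t'$. Hence the sum of \eqref{eq:sigma} over $\tau$ is \eqref{eq:sigmat}.
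\end{proof}

\subsection{The solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Assume the claims for smaller trees. Then $a_p\langle\tau\rangle\in A[[\eps]]$ and $(r_p/\lambda_p)\langle\tau\rangle\in K((\eps))$. Their sum is $M(\tau)$, so $\eta(\tau)$ is finite by the definition of a scheme. Next,
\[
\phi_L(\tau)=\eta(\tau)+\big((e^{L\lambda_p}-1)F_p\big)\langle\tau\rangle .
\]
This is finite because $(e^{L\lambda_p}-1)F_p$ is a power series in $\rho,\eps$ with coefficients polynomial in $L$.

Since $\sum_ez_{e,b_e}-w_p\eps=-\eps w(t)$, the rule \eqref{eq:leibniz} gives
\[
(\lambda_pF_p)\langle\tau\rangle=-\eps w(t)M(\tau)+\sum_{e:\,b_e\ge1}\sigma(\tau'_e)M(\tau''_e).
\]
Comparing with \eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:finite}
\sigma(\tau)=(\lambda_pF_p)\langle\tau\rangle+\eps w(t)\eta(\tau)-\sum_{e:\,b_e\ge1}\sigma(\tau'_e)\eta(\tau''_e),
\end{equation}
and every term on the right is finite.

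In the kinematic scheme, $\eta(\tau)=M(\tau)^\circ=a_p\langle\tau\rangle$. Applying $\ev$ to \eqref{eq:finite} then gives $\sigma(\tau)=r_p\langle\tau\rangle$. In MS, $\R M(\tau)$ is the pole part of $M(\tau)$, and $\sigma(\tau'_e)\in K$ by induction. Hence \eqref{eq:sigma} lies in $K[\eps^{-1}]$. Being finite, it equals its constant term $-w(t)\Res M(\tau)$.

(2) This is \eqref{eq:treesum} combined with Lemma~\ref{lem:sum}.

(3) We use the familiar count of insertion places, compare \cite{BeK,OHY}. Fix trees $t''$ of type $i$ and $t'$ of type $j$. At a place $e$ of a vertex $v$ of $t''$, the tree $t'$ can be attached in $n+1$ positions, where $n=\od_{e,j}(v)$. Moreover $(n+1)\binom{\mu}{n+1}=(\mu-n)\binom{\mu}{n}$. The sum of $\xi(t)$ over all ways of attaching $t'$ to $t''$ is therefore
\[
\xi(t')\xi(t'')\sum_{v,e}\big(\mu_{e,j}-\od_{e,j}(v)\big)=\xi(t')\xi(t'')\big(\delta_{ij}+w(t'')s_j\big).
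\]
The equality follows from \eqref{eq:charge}, because $\sum_{v,e}\od_{e,j}(v)$ counts the non-root vertices of type $j$. Now multiply Lemma~\ref{lem:rg} by $\xi(t)x^{w(t)}$ and sum over $t$ of type $i$. The terms $t'=t$ give $\gamma_i$, and the others give $\gamma_i(G_i-1)+(s\cdot\gamma)x\partial_xG_i$. This is \eqref{eq:rg}.
\end{proof}

The same proof applies if a different scheme is used for each type and each order in $x$.

We shall also need a form of the DSE without poles. Put $c_p=r_p+a_p$. For finite $g_e$, let $c_p(\partial)((g_e)_e)$ be the result of replacing each $\rho_e$ by $\partial_L$ acting on $g_e$. This is well defined on $A[L]((\eps))$, since each coefficient of $\eps$ is a polynomial in $L$. Let $\nabla g=\partial_L\ev g+g^\circ$.

\begin{lemma}\label{lem:polefree}
In any scheme, the following holds in $A[L][[x,\eps]]$:
\begin{equation}\label{eq:polefree}
\nabla G_i=\sum_{i(p)=i}x^{w_p}e^{-w_p\eps L}\,c_p(\partial)\big((G^{\mu_e})_e\big).
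\end{equation}
\end{lemma}

\begin{proof}
The operator $\nabla$ annihilates $K((\eps))$, and $\nabla(e^{L\lambda_p}F_p)=e^{L\lambda_p}c_p$. By \eqref{eq:int} and multilinearity, $\nabla\I_p=e^{-w_p\eps L}c_p(\partial)$. Apply $\nabla$ to \eqref{eq:dse}; both sides are finite by Theorem~\ref{thm:main}.
\end{proof}

For $A=K$ and $\eps=0$, equation \eqref{eq:polefree} together with $G|_{L=0}=1$ is the differentiated form of \eqref{eq:old}. So the limit in Section~\ref{sec:special} is indeed the equation of \cite{tub}.

\section{Minimal subtraction}\label{sec:ms}

In this section $\R$ is MS. Until Section~\ref{sec:div} we assume an invariant charge $s$. Since $\gamma$ does not depend on $\eps$, we lose no information about it by substituting $\eps=s\cdot\gamma(x)$, which places us at the fixed point of \eqref{eq:rg}. There the DSE and its linearization reduce to equations without $L$.

\subsection{Fixed point set up}

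For $W\in(yA[[y]])^I$ put
\[
\gamma^*=\ev W,\qquad g_i=1+W_i^\circ,\qquad \eps_*=s\cdot\gamma^*,
\]
and for each kernel put $\rho_*=(\mu_e\cdot\gamma^*)_e$ and $\bg=(g^{\mu_e})_e$. We abbreviate $c_p(\rho;\eps_*)$ to $c_p(\rho)$. The \emph{fixed point equation} is
\begin{equation}\label{eq:fp}
W_i=\sum_{i(p)=i}y^{w_p}c_p(\rho_*)(\bg).
\end{equation}
It determines $W(y)$ order by order, and from now on $W$ is its solution. Define
\[
S_i=\sum_{i(p)=i}w_py^{w_p}c_p(\rho_*)(\bg),\qquad S'_i=\sum_{i(p)=i}y^{w_p}(\partial_\eps c_p)(\rho_*)(\bg).
\]
For $U\in A[[y,\omega]]^I$, let $\bg_e(U)$ be $\bg$ with its entry $e$ multiplied by $\sum_j\mu_{e,j}U_j^\circ/g_j$. Define the $K[[y,\omega]]$-linear operator $T_\omega$ by
\[
(T_\omega U)_i=\sum_{i(p)=i}y^{w_p}\sum_{e\in E_p}\Big((\mu_e\cdot\ev U)\,\frac{c_p(\rho_*+\omega1_e)-c_p(\rho_*)}{\omega}(\bg)+c_p(\rho_*+\omega1_e)\big(\bg_e(U)\big)\Big).
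\]
It raises the order in $y$, so $1-T_\omega$ is invertible. Set
\[
\Omega(y,\omega)=s\cdot\ev(1-T_\omega)^{-1}S,\qquad \Theta(y)=s\cdot\ev(1-T_0)^{-1}S' .
\]
Both vanish at $y=0$. Hence the \emph{exponent equation}
\begin{equation}\label{eq:omega}
\omega=\Omega(y,\omega)
\end{equation}
has a unique solution $\omega_*\in yK[[y]]$. Finally, put
\[
\widetilde\Omega(y,\omega)=\frac{\Omega(y,\omega)-\Omega(y,0)}{\omega},\qquad
N(y)=\frac{1-\widetilde\Omega(y,\omega_*)}{1-\Theta(y)}\in1+yK[[y]].
\]

\begin{lemma}\label{lem:N}
We have $y\,\eps_*'(y)=N(y)\,\omega_*(y)$. In particular $N=y\eps_*'/\omega_*$ unless $\eps_*=0$.
\end{lemma}

\begin{proof}
Applying $y\partial_y$ to \eqref{eq:fp} shows that $U=y\partial_yW$ satisfies $U=S+T_0U+y\eps_*'S'$. Solve for $U$ and apply $s\cdot\ev$ to get $y\eps_*'(1-\Theta)=\Omega(y,0)$. On the other hand, \eqref{eq:omega} reads $\omega_*(1-\widetilde\Omega(y,\omega_*))=\Omega(y,0)$.
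\end{proof}

\subsection{Summation of the expansion}

\begin{theorem}\label{thm:closed}
For every system with an invariant charge, the MS anomalous dimensions are
\begin{equation}\label{eq:closed}
\gamma_i(x)=\gamma_i^*(y),\qquad\text{where}\qquad x=y\exp\int_0^y\frac{N(u)-1}{u}\,du .
\end{equation}
Moreover $x\partial_x(s\cdot\gamma)=\omega_*(y)$.
\end{theorem}

\begin{proof}
Write $D=x\partial_x$, $\beta=s\cdot\gamma\in xK[[x]]$ and $\omega=D\beta$. A bar denotes the substitution $\eps=\beta(x)$, which maps $A[L][[x,\eps]]$ to $A[L][[x]]$. It commutes with $\partial_L$, $\ev$ and $c_p(\partial)$. On arguments $u_ee^{\nu_eL}$ with $\nu_e\in xK[[x]]$ and $u_e\in A[[x]]$, the value of $c_p(\partial)$ at $L=0$ is $c_p(\nu)((u_e)_e)$.

\emph{Step 1: the fixed point.} By \eqref{eq:rg}, $\partial_L\bar G_i=\gamma_i\bar G_i$. Thus
\[
\bar G_i=Y_i\,g_i\,e^{\gamma_iL},\qquad Y_i\in1+xK[[x]],\quad g_i\in1+xA[[x]],\quad \ev g_i=1 .
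\]
Put $y=xY^s$. As $y=x+O(x^2)$, every series in $x$ is a series in $y$. By \eqref{eq:charge}, $x^{w_p}\prod_eY^{\mu_e}=Y_{i(p)}\,y^{w_p}$. Now bar \eqref{eq:polefree}, set $L=0$ and divide by $Y_i$. The result is \eqref{eq:fp} for $W_i=\gamma_i+g_i-1$. By uniqueness, $\gamma(x)=\gamma^*(y)$ and $\beta(x)=\eps_*(y)$, and $g$ is the series defined above.

\emph{Step 2: the linearization.} Let $H_i=\overline{DG_i/G_i}$. Divide \eqref{eq:rg} by $G_i$, apply $D$, and then bar. This gives $\partial_LH_i=D\gamma_i+\omega H_i$. Put
\[
\kappa_i=\ev\big(g_iH_i|_{L=0}\big),\qquad q_i=g_i\big(H_i|_{L=0}-\kappa_i\big),\qquad v_i=D\gamma_i+\omega\kappa_i .
\]
Then $\ev q_i=0$, and the solution of the differential equation is
\begin{equation}\label{eq:H}
H_i=\kappa_i+v_i\,\frac{e^{\omega L}-1}{\omega}+\frac{q_i}{g_i}\,e^{\omega L}.
\end{equation}
The middle quotient is a power series in $\omega$, so this is valid even if $\omega=0$. Let $U=v+q$, so that $\ev U=v$ and $U^\circ=q$.

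Apply $D$ to \eqref{eq:polefree}, then bar, set $L=0$ and divide by $Y_i$. On the left we get
\[
Y_i^{-1}\nabla(\bar G_iH_i)\big|_{L=0}=\gamma_i\kappa_i+v_i+(g_i-1)\kappa_i+q_i=\kappa_iW_i+U_i .
\]
On the right, $D$ either produces the factor $w_p$ or multiplies one argument $e$ by $\mu_e\cdot H$. The factor $w_p$ and the first term of \eqref{eq:H} together multiply $y^{w_p}c_p(\rho_*)(\bg)$ by
\[
w_p+\sum_e\mu_e\cdot\kappa=\kappa_i+w_p(1+s\cdot\kappa).
\]
By \eqref{eq:fp}, they contribute $\kappa_iW_i+(1+s\cdot\kappa)S_i$. The other two terms of \eqref{eq:H} contribute $(T_\omega U)_i$. Therefore
\[
U=(1+s\cdot\kappa)(1-T_\omega)^{-1}S .
\]
Apply $s\cdot\ev$. The left side becomes $s\cdot v=\omega(1+s\cdot\kappa)$, and $1+s\cdot\kappa=1+O(x)$ is invertible. Hence $\omega=\Omega(y,\omega)$, that is, $\omega=\omega_*(y)$.

\emph{Step 3: the quadrature.} Steps 1 and 2 give $D\,\eps_*(y)=\omega_*(y)$, which is
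\[
y\eps_*'(y)\cdot\frac xy\frac{dy}{dx}=\omega_*(y).
\]
If $\eps_*\ne0$, Lemma~\ref{lem:N} turns this into $d\log x/d\log y=N(y)$. Since $x/y=1+O(y)$, we obtain \eqref{eq:closed}. If $s=0$, then $y=x$ and $N=1$, so \eqref{eq:closed} holds again.

It remains to treat $\eps_*=0$ with some $s_j\ne0$. Add a one-loop kernel of type $j$ with one insertion place, exponent $1_j+s$, and Mellin transform $\alpha\ev/\lambda$, where $\alpha\in K$. The coefficient of $y$ in $\eps_*$ becomes $\alpha s_j$, so \eqref{eq:closed} holds for all $\alpha\ne0$. The coefficients of all series in \eqref{eq:closed} are polynomials in $\alpha$, so it holds for $\alpha=0$ too.

In every case, the last claim follows from \eqref{eq:closed} and Lemma~\ref{lem:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ms}, points 1 and 2]
(1) The right side of \eqref{eq:fp} is holomorphic in $(y,W)$ near the origin of $\mathbb C\times A^I$ and vanishes for $y=0$. By the implicit function theorem in Banach spaces, $W(y)$ is holomorphic near $0$. Then $S$ and $S'$ are holomorphic, and $T_\omega$ is a holomorphic family of bounded operators vanishing at $y=0$. So $\Omega$, $\widetilde\Omega$ and $\Theta$ are holomorphic near the origin. A second use of the implicit function theorem shows that $\omega_*$ is holomorphic, hence so is $N$. The map $y\mapsto x$ in \eqref{eq:closed} has derivative $1$ at $0$, so it has a holomorphic local inverse. Thus $\gamma_i(x)=\gamma_i^*(y(x))$ converges.

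(2) Here $c=r$, and \eqref{eq:fp} reads $\gamma=y^wr(\rho_*)$, so $S=w\gamma$. The operator $T_\omega$ is multiplication by $y^w\sum_e\mu_e(r(\rho_*+\omega1_e)-r(\rho_*))/\omega$. By Theorem~\ref{thm:closed}, $\omega=sx\gamma'$ satisfies $\omega(1-T_\omega)=sw\gamma$. Using $\sum_e\mu_e=1+ws$, this becomes
\[
\gamma+\omega=y^w\sum_e\mu_e\,r(\rho_*+\omega1_e).
\]
Multiplying by $r(\rho_*)$ gives \eqref{eq:ode}. For $n>w$, the coefficient of $x^n$ in \eqref{eq:ode} expresses $s(n-w)c_0\,[x^n]\gamma$ through lower coefficients of $\gamma$, which proves uniqueness.
\end{proof}

\begin{example}
The kernel used for the Yukawa model in \cite{tub} is the one-loop multi-edge. In $4-2\eps$ dimensions its Mellin transform is \cite{Bal25}
\[
F(\rho;\eps)=\frac{\Gamma(1-\eps)\Gamma(1+\rho-\eps)\Gamma(\eps-\rho)}{\Gamma(1-\rho)\Gamma(2+\rho-2\eps)} .
\]
Let $\Psi(\lambda;\eps)=\sin(\pi\lambda)\,\Gamma(1-\eps-\lambda)\,\Gamma(2-\eps+\lambda)$, so that $F=-\pi\Gamma(1-\eps)/\Psi(\rho-\eps;\eps)$. Then \eqref{eq:ode} becomes
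\[
\Psi(\gamma+sx\gamma';s\gamma)=(1+s)\,\Psi(\gamma;s\gamma).
\]
For $s=-2$ this expands to $x\gamma'=\gamma+\gamma^2+2\gamma^4+8\zeta(3)\gamma^5+O(\gamma^6)$, and we get the convergent series
\[
\gamma=-x+x^2-x^3+\tfrac53x^4-\big(\tfrac{10}3+2\zeta(3)\big)x^5+\cdots .
\]
In the kinematic scheme one has instead $\gamma_{\rm kin}=-x+x^2-4x^3+27x^4-\cdots$. Its coefficients count connected chord diagrams and grow factorially \cite{BK,BDY}.
\end{example}

\begin{remark}
Consider a single-scale equation with one one-loop kernel, $s\ne0$ and $c_0\ne0$. Balduf \cite[Section 3]{Bal21} shows that at $\eps=0$ the MS Green function is the kinematic one with $L$ shifted by a series $\Delta(x)$, where $sx\Delta'=1/\gamma-1/\gamma_{\rm kin}$. His numerical data suggest that $\Delta$ diverges. By Theorem~\ref{thm:ms}, for an analytic kernel $\Delta$ diverges if and only if $\gamma_{\rm kin}$ does. In particular, this proves the divergence in the Yukawa case.
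\end{remark}

\subsection{A divergent system}\label{sec:div}

One might hope that MS cut values grow at most exponentially, tree by tree. This would give convergence for all analytic systems, but it is false. Take $A=\mathbb C$ and four one-loop kernels, of types $0,1,2,3$, with Mellin transforms
\[
F_0=-\frac1\lambda,\qquad F_1=F_3=\frac1\lambda,\qquad F_2=\frac1{\lambda(1-\lambda)} .
\]
Kernels $0$ and $1$ have no insertion place. Kernels $2$ and $3$ have one each, into which $G_0^{-1}$ and $G_1^{-1}G_2$ are inserted respectively. Let $\eul dn$ be the Eulerian number, which counts permutations of $d$ letters with $n$ descents. The next proposition proves Theorem~\ref{thm:ms}(3).

\begin{proposition}
For this system,
\[
\gamma_3(x)=x+\sum_{m,n\ge0}\frac{m!\,n!}{(m+n+1)!}\eul{m+n+1}{n}x^{m+n+2}.
\]
In particular $[x^{d+1}]\gamma_3\ge(d-1)!/2^{d-1}$ for all $d\ge1$.
\end{proposition}

\begin{proof}
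Let $\ell=(1-X)/\eps$, which is finite and satisfies $\partial_L\ell=X$. Then $G_0=1-x\ell$ and $G_1=1+x\ell$. By \eqref{eq:int}, $\I_2(g)=F_2(\partial_L)(Xg)$. Since $\ell^{n+1}-\eps^{-n-1}$ has no term $X^0$,
\[
\I_2(\ell^n)=\frac1{n+1}\Big(\sum_{k\ge0}\partial_L^k\ell^{n+1}-\eps^{-n-1}\Big).
\]
The sum converges $\eps$-adically and is finite, so MS removes exactly the last term. Hence
\[
G_2=1+\sum_{n\ge0}\frac{x^{n+1}}{n+1}\sum_{k\ge0}\partial_L^k\ell^{n+1}.
\]

By Theorem~\ref{thm:main} and the proof of Lemma~\ref{lem:sum}, $\gamma_3=-x\partial_x\Res\,x\,\I_3(G_1^{-1}G_2)|_{L=0}$. Moreover $\I_3(g)|_{L=0}=-\eps^{-1}\int_0^1g\,dX$. The constant term of $G_2$ contributes $x$. The term $\ell^m\partial_L^k\ell^{n+1}$ gives a multiple of $\eps^{k-m-n-2}$, which has a residue only for $k=d:=m+n+1$. So the pair $(m,n)$ contributes
\[
(-1)^m\,\frac{d+1}{n+1}\,x^{d+1}\int_0^1(1-X)^m(-X\partial_X)^d(1-X)^{n+1}\,dX .
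\]
Expand $(1-X)^{n+1}$, use $\int_0^1(1-X)^mX^jdX=m!\,j!/(m+j+1)!$, and put $l=n+1-j$. The integral becomes
\[
(-1)^m\frac{m!\,(n+1)!}{(d+1)!}\sum_{l=0}^{n}(-1)^l\binom{d+1}{l}(n+1-l)^d .
\]
The last sum is the classical formula for $\eul dn$, and the expansion follows. For the bound, use
\[
\frac{m!\,n!}{d!}=\frac1{d\binom{d-1}{n}}\ge\frac{2^{1-d}}{d}\qquad\text{and}\qquad\sum_n\eul dn=d!\,.\qedhere
\]
\end{proof}

Each pair $(m,n)$ comes from a single tree with $|\xi(t)|=1$. So there are individual trees whose MS value $\sigma(t)$ grows factorially.

\section{Conclusion}\label{sec:concl}

We have obtained the following.
\begin{enumerate}
\item Mixed tubings solve the system \eqref{eq:dse} with any number of scales and insertion places, to all orders in $\eps$ and in any scheme. Each tubing gives a finite contribution (Theorem~\ref{thm:main}).
\item For a single scale and the kinematic scheme, no edge is kept, and the binary tubing expansion is recovered at $\eps=0$ (Proposition~\ref{prop:binary}).
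\item In MS, the anomalous dimensions of any system with an invariant charge have the closed form \eqref{eq:closed}. They converge for analytic systems, and the invariant charge cannot be dropped from this statement (Theorem~\ref{thm:ms}).
\end{enumerate}

Several questions remain open.
\begin{enumerate}
\item Where are the dominant singularities of the MS anomalous dimension? Our proof does not determine the radius of convergence.
\item The multi-scale results assume Mellin transforms as in Definition~\ref{def:mellin}, and convergence also needs a Banach algebra of angle functions. We have checked this only for Example~\ref{ex:twoscale}. Which algebras are suitable for the vertex kernels of a given field theory?
\item Formula \eqref{eq:closed} holds for infinitely many kernels, but the convergence argument does not. What growth should one expect in that case?
\item Does the bijection of \cite{tub} between binary tubings and connected chord diagrams extend to mixed tubings in a way that displays the kept edges?
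\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABD} T.~Alanne, S.~Blasi and N.~A.~Dondi, A critical look at $\beta$-function singularities at large $N$, arXiv:1905.08709.

\bibitem{Bal21} P.-H.~Balduf, Dyson--Schwinger equations in minimal subtraction, \emph{Ann. Inst. H. Poincar\'e D} 12 (2025), 1--50, arXiv:2109.13684.

\bibitem{Bal25} P.-H.~Balduf, Ladders and rainbows in minimal subtraction, arXiv:2503.02079.

\bibitem{tub} P.-H.~Balduf, A.~Cantwell, K.~Ebrahimi-Fard, L.~Nabergall, N.~Olson-Harris and K.~Yeats, Tubings, chord diagrams, and Dyson--Schwinger equations, \emph{J. London Math. Soc.} 110 (2024), e70006, arXiv:2302.02019.

\bibitem{BeK} C.~Bergbauer and D.~Kreimer, Hopf algebras in renormalization theory: locality and Dyson--Schwinger equations from Hochschild cohomology, \emph{IRMA Lect. Math. Theor. Phys.} 10 (2006), 133--164.

\bibitem{BDY} M.~Borinsky, G.~V.~Dunne and K.~Yeats, Tree-tubings and the combinatorics of resurgent Dyson--Schwinger equations, arXiv:2408.15883.

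\bibitem{BK} D.~J.~Broadhurst and D.~Kreimer, Exact solutions of Dyson--Schwinger equations for iterated one-loop integrals and propagator-coupling duality, \emph{Nucl. Phys. B} 600 (2001), 403--422.

\bibitem{BrK} F.~Brown and D.~Kreimer, Angles, scales and parametric renormalization, \emph{Lett. Math. Phys.} 103 (2013), 933--1007.

\bibitem{CK} A.~Connes and D.~Kreimer, Renormalization in quantum field theory and the Riemann--Hilbert problem II, \emph{Comm. Math. Phys.} 216 (2001), 215--241.

\bibitem{DDRS} N.~A.~Dondi, G.~V.~Dunne, M.~Reichert and F.~Sannino, Towards the QED beta function and renormalons at $1/N_f^2$ and $1/N_f^3$, arXiv:2003.08397.

\bibitem{Gra} J.~A.~Gracey, Progress with large $N_f$ $\beta$-functions, arXiv:hep-ph/9609409.

\bibitem{HY} M.~Hihn and K.~Yeats, Generalized chord diagram expansions of Dyson--Schwinger equations, \emph{Ann. Inst. H. Poincar\'e D} 6 (2019), 573--605.

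\bibitem{MY} N.~Marie and K.~Yeats, A chord diagram expansion coming from some Dyson--Schwinger equations, \emph{Commun. Number Theory Phys.} 7 (2013), 251--291.

\bibitem{OHY} N.~Olson-Harris and K.~Yeats, The algebraic structure of Dyson--Schwinger equations with multiple insertion places, arXiv:2501.12350.

\bibitem{PP} A.~Palanques-Mestre and P.~Pascual, The $1/N_F$ expansion of the $\gamma$ and $\beta$ functions in QED, \emph{Comm. Math. Phys.} 95 (1984), 277--287.

\bibitem{VPK} A.~N.~Vasil'ev, Yu.~M.~Pis'mak and J.~R.~Honkonen, Simple method of calculating the critical indices in the $1/n$ expansion, \emph{Theor. Math. Phys.} 46 (1981), 104--113.

\end{thebibliography}

\end{document}
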